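\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Symmetry breaking on a flower graph]{A short proof of symmetry breaking for standing waves on a flower graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kairzhan, Marangell, Pelinovsky and Xiao showed that the positive single-lobe symmetric state of the cubic nonlinear Schr\"odinger equation on a flower graph with $N\geq2$ loops degenerates at exactly one frequency, where its Morse index jumps from $1$ to $N$. We give a short proof of this theorem, and of their accompanying theorems on the symmetric and asymmetric states. The argument rests on one explicit solution of the linearized equation. Its boundary values give the differential of the period function and determine the Morse index. The bifurcation point is the zero of an increasing function.
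\end{abstract}

\maketitle

\section{Introduction}

The {\bf\em flower graph} $\Gamma_N$ is obtained by attaching $N$ loops, each a copy of $[-\pi,\pi]$, to the endpoint of the half-line $[0,\infty)$. We write a function on it as $\Phi=(\phi_1,\dots,\phi_N,\phi_0)$, with $\phi_0$ defined on the half-line. The {\bf\em standing waves} $\Psi=\Phi e^{-i\omega t}$ of the nonlinear Schr\"odinger (NLS) equation $i\Psi_t+\Delta\Psi+2|\Psi|^2\Psi=0$ with real profile solve
\begin{equation}\label{nls}
-\Delta\Phi-2\Phi^3=\omega\Phi .
\end{equation}
We take $\omega<0$ and $\Phi\in H^2_{\rm NK}(\Gamma_N)$. This means that $\Phi$ is $H^2$ on each edge and satisfies the Neumann--Kirchhoff conditions
\begin{equation}\label{nk}
\phi_j(\pm\pi)=\phi_0(0)\quad(1\leq j\leq N),\qquad
\sum_{j=1}^N\left[\phi_j'(\pi)-\phi_j'(-\pi)\right]=\phi_0'(0).
\end{equation}
The {\bf\em mass} of $\Phi$ is $\mu=\|\Phi\|_{L^2}^2$. The linearization at $\Phi$ is the self-adjoint operator
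\[
\mathcal L=-\Delta-\omega-6\Phi^2
\]
with domain $H^2_{\rm NK}(\Gamma_N)$ and essential spectrum $[|\omega|,\infty)$. Its {\bf\em Morse index} $n(\mathcal L)$ counts the negative eigenvalues with multiplicity, and its {\bf\em nullity} is $z(\mathcal L)=\dim\ker\mathcal L$.

\begin{definition}\label{def}
A positive solution of \eqref{nls}--\eqref{nk} is a single-lobe state if, on each loop, one of its two extreme values is taken at a single interior point and the other is taken at the endpoints. It is symmetric if $\phi_1=\dots=\phi_N$.
\end{definition}

Standing waves for $N=1$ were studied in \cite{CFN,NPS}. The three theorems below are due to Kairzhan, Marangell, Pelinovsky and Xiao \cite{KMPX}, who proved them by means of a period function; see also the survey \cite{KNP}. Agostinho, Correia and Tavares \cite{ACT} extended the existence and uniqueness of the symmetric state to all powers and to more general graphs with one branching vertex, and constructed asymmetric states when the edges are long. States concentrated on prescribed edges of a general graph were obtained for large mass in \cite{BMP,KP}, and their Morse index was computed in \cite{KP}. For the uniqueness of the bifurcation point we know of no proof other than the original one.

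Our purpose is to give short proofs of all three theorems, using only elementary facts about ordinary differential equations and quadratic forms. The first theorem, proved in Section \ref{sec2}, provides the symmetric branch.

\begin{theorem}\label{th1}
Let $N\geq1$. For each $\omega<0$ there is exactly one positive single-lobe symmetric state $\Phi$ that is even on the loops and decreasing on $[0,\pi]$ and on $[0,\infty)$. The map $\omega\mapsto\Phi\in H^2_{\rm NK}(\Gamma_N)$ is $C^1$. The mass satisfies $\mu'(\omega)<0$, and it tends to $0$ as $\omega\to0$ and to $\infty$ as $\omega\to-\infty$.
\end{theorem}

In \cite{KMPX}, a bifurcation of $\Phi$ is by definition a frequency at which $z(\mathcal L)\geq1$. The central result, proved in Section \ref{sec3}, says that there is exactly one.

\begin{theorem}\label{th2}
Let $N\geq2$ and let $\Phi$ be the state of Theorem \ref{th1}. There is $\omega_*<0$ such that
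\[
\big(n(\mathcal L),z(\mathcal L)\big)=
\begin{cases}
(1,0), & \omega_*<\omega<0,\\
(1,N-1), & \omega=\omega_*,\\
(N,0), & \omega<\omega_*.
\end{cases}
\]
\end{theorem}

The last theorem, proved in Section \ref{sec4}, classifies the states for large $|\omega|$.

\begin{theorem}\label{th3}
Let $N\geq2$. There is $\omega_\infty<\omega_*$ with the following properties. For $\omega<\omega_\infty$ there are, up to permutations of the loops, exactly $N$ positive single-lobe states $\Phi^{(1)},\dots,\Phi^{(N)}$ that are even on the loops and decreasing on $[0,\infty)$. In $\Phi^{(K)}$, the components $\phi_1=\dots=\phi_K$ decrease on $[0,\pi]$ and the components $\phi_{K+1}=\dots=\phi_N$ increase on $[0,\pi]$. In particular, $\Phi^{(N)}=\Phi$. Each map $\omega\mapsto\Phi^{(K)}\in H^2_{\rm NK}(\Gamma_N)$ is $C^1$. Its mass $\mu^{(K)}$ is a strictly decreasing $C^1$ function of $\omega$ that tends to $\infty$ as $\omega\to-\infty$, and
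\[
\mu^{(1)}(\omega)<\mu^{(2)}(\omega)<\dots<\mu^{(N)}(\omega),\qquad\omega<\omega_\infty.
\]
\end{theorem}

The proof of Theorem \ref{th2} in \cite{KMPX} takes eleven lemmas. It orders the eigenvalues of two auxiliary problems, continues them in $\omega$, and constructs a curve of critical points of the period function in the phase plane. We work instead with the even solution $s$ of the linearized equation, written in the closed form \eqref{s}. At each fixed frequency, the sign of $s$ at the vertex determines both indices (Lemma \ref{index}). After one substitution, the change of this sign is seen to be the crossing of an increasing and a decreasing function (Lemma \ref{crossing}). Theorems \ref{th1} and \ref{th3} follow from the same formula for $s$ and one identity for the derivative of the mass.

Several ingredients come from earlier work. The reduction to the period function $T_+$ and the link between degeneracy and the equation $\partial_qT_+=0$ are from \cite{KMPX}. Our integral $J$ appears there as an improper integral, and our estimate \eqref{B} replaces a Cauchy--Schwarz inequality used there for the same two integrals. The relation between the boundary values of $s$ and the gradient of $T_+$, and the comparison with a Dirichlet problem, are used in \cite{KP}. Counting eigenvalues by a Dirichlet-to-Neumann map is a standard device \cite{Fr}, and matching nonlinear Dirichlet-to-Neumann maps, as in Section \ref{sec4}, is the method of \cite{BMP}. Finally, our polar angle is twice the Jacobi amplitude, and $s$ is a form of the classical second solution of a Lam\'e equation. No result of these works is assumed below.

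\section{Existence of the symmetric state}\label{sec2}

\subsection{Reformulation in polar coordinates}

Put $\omega=-\epsilon^2$ with $\epsilon>0$, $T=\pi\epsilon$ and $\phi_j(x)=\epsilon u_j(\epsilon x)$. The loops become $[-T,T]$, and each component solves
\begin{equation}\label{ode}
u''=u-2u^3 .
\end{equation}
This equation has the first integral $E=(u')^2-A(u)$, where $A(u)=u^2-u^4$, and the equilibrium $p_*=1/\sqrt2$. A positive decreasing tail has the form $u_0(z)=\sech(z+a)$ with $a\geq0$. Write $p=u_0(0)\in(0,1]$, so that $u_0'(0)=-\sqrt{A(p)}$. For even loop components, \eqref{nk} becomes
\begin{equation}\label{vertex}
u_j(T)=p\quad(1\leq j\leq N),\qquad -2\sum_{j=1}^Nu_j'(T)=\sqrt{A(p)}.
\end{equation}
If all $u_j'(T)$ vanished, then $p=1$ and $u_j=\sech(z-T)$, which is not even. Hence at least one $u_j'(T)$ is negative.

A positive even solution of \eqref{ode} on $[-T,T]$ will be called a {\bf\em cap} if $u'<0$ on $(0,T)$, and a {\bf\em cup} if $u'>0$ on $(0,T)$. These are exactly the even single-lobe components. Indeed, suppose that $u$ is nonconstant and $u'$ has a first zero $z_1\in(0,T)$. Then $u$ has period $2z_1$ and extreme values $u(0)$ and $u(\pm z_1)$. Definition \ref{def} would force $u(T)=u(z_1)$, hence $T\geq3z_1$. Neither extreme value would then be taken at a single interior point.

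Let $u$ be a cap, with boundary data $p=u(T)$ and $q=-u'(T)\geq0$. By \eqref{ode}, the function $Z=2u^2-1-2iu'$ satisfies $Z'=2iuZ$. Since $u''(0)<0$, we have $Z(0)>0$. Therefore
\begin{equation}\label{polar}
2u^2-1-2iu'=Re^{i\varphi},\qquad \varphi'=2u,\qquad \varphi(0)=0,\qquad R^2=1+4E .
\end{equation}
Because $u'<0$ on $(0,T)$, the final angle $\alpha=\varphi(T)$ lies in $(0,\pi]$. It is determined by
\[
Re^{i\alpha}=\xi+2iq,\qquad \xi:=2p^2-1.
\]
Thus $T$ is the value of the {\bf\em period function}
\begin{equation}\label{period}
T_+(p,q)=\int_0^\alpha\frac{d\varphi}{\sqrt{2+2R\cos\varphi}} .
\end{equation}
The denominator is $2u\geq2p$, so the integral is proper. Hence $T_+$ is smooth for $p,q>0$, and continuous up to $q=0$ when $p<p_*$. Conversely, for any $p,q>0$ the formulas $2u^2=1+R\cos\varphi$ and $dz=d\varphi/(2u)$ define the unique cap with data $(p,q)$.

Every cap satisfies
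\begin{equation}\label{bound}
pT\leq\int_0^Tu\,dz=\frac\alpha2\leq\frac\pi2 .
\end{equation}
As $(p,q)\to(0,0)$ we have $R\to1$, $\alpha\to\pi$, and $u\to\cos(\varphi/2)$ for each fixed $\varphi<\pi$. Fatou's lemma and bounded convergence then give
\begin{equation}\label{limits}
T_+\to\infty,\qquad pT_+=\int_0^\alpha\frac{p}{2u}\,d\varphi\to0,\qquad
\int_0^{T_+}u^2\,dz=\frac12\int_0^\alpha u\,d\varphi\to1 .
\end{equation}

The next lemma is the basis of all three proofs.

\begin{lemma}\label{key}
For a cap $u$ with $q>0$, define
\begin{equation}\label{s}
s(z)=2u(z)-\frac1{u(z)}+u'(z)J(z),\qquad J(z)=\int_0^z\left(2-u^{-2}\right).
\end{equation}
Then $s$ is an even solution of $s''=(1-6u^2)s$ with $s(0)>0$. Moreover,
\begin{gather}
s(T)=\frac\xi p-qJ(T),\qquad s'(T)=-4q-p\xi J(T),\label{sT}\\
R^2\,dT_+=s'(T)\,dp+s(T)\,dq .\label{dT}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating \eqref{s} gives $s'=4u'+u''J$, and then
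\[
s''=(6-u^{-2})u''+u'''J=(1-6u^2)\left(2u-u^{-1}+u'J\right).
\]
Also $s(0)=R/u(0)>0$, and \eqref{sT} follows from $u''(T)=-p\xi$.

From \eqref{period} we read off $\partial_\alpha T_+=1/(2p)$ and
\[
R\,\partial_RT_+=-\int_0^\alpha\frac{2u^2-1}{8u^3}\,d\varphi=-\frac14J(T).
\]
Combining these with $R^2d\alpha=2\xi\,dq-8pq\,dp$ and $R\,dR=4p\xi\,dp+4q\,dq$ gives \eqref{dT}.
\end{proof}

\subsection{Monotonicity of the period along the symmetric branch}

Set $\theta=1/(2N)$. By \eqref{vertex}, the states in Theorem \ref{th1} correspond one-to-one to the solutions $p\in(0,1)$ of
\[
\mathcal T(p):=T_+\big(p,q(p)\big)=\pi\epsilon,\qquad q(p):=\theta\sqrt{A(p)} .
\]
For the cap with data $(p,q(p))$, write
\[
T=\mathcal T(p),\qquad \kappa=-E=(1-\theta^2)A(p)\in\left(0,\tfrac14\right),\qquad B=\int_0^Tu^2\,dz .
\]
The first integral gives $(-u'/u)'=u^2-\kappa u^{-2}$, so that
\begin{equation}\label{BJ}
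\frac qp=B-\kappa\int_0^Tu^{-2}\,dz=B-2\kappa T+\kappa J(T).
\end{equation}
In particular $2B>\int_0^T(u^2+\kappa u^{-2})\,dz\geq2\sqrt\kappa\,T$. Since $\kappa<1/4$, we obtain
\begin{equation}\label{B}
B>\sqrt\kappa\,T>2\kappa T .
\end{equation}

\begin{lemma}\label{monotone}
We have $\mathcal T'(p)<0$ on $(0,1)$. With $T$ as the parameter of the branch,
\begin{equation}\label{kappa}
\frac{d\kappa}{dT}>-\frac{2\kappa(1-4\kappa)}{B-2\kappa T}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $q'(p)=-\theta^2p\xi/q$ and $4q^2=\theta^2(1-\xi^2)$. By Lemma \ref{key},
\[
R^2\mathcal T'(p)=-\frac{\theta^2}q-(1-\theta^2)p\xi J(T)=-\frac{(1-\theta^2)p}{\kappa}\,D,
\qquad D:=\frac qp+\xi\kappa J(T).
\]
If $\xi\geq0$, then $u\geq p_*$, so $J(T)>0$ and $D>0$. If $\xi<0$, then \eqref{BJ} and \eqref{B} give
\[
D=2pq+|\xi|(B-2\kappa T)>|\xi|(B-2\kappa T)>0.
\]
Thus $\mathcal T'<0$. Since $d\kappa/dp=-2(1-\theta^2)p\xi$ and $R^2=1-4\kappa$, we have $d\kappa/dT=2\xi\kappa(1-4\kappa)/D$. This implies \eqref{kappa} in both cases.
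\end{proof}

\subsection{An identity for the derivative of the mass}

The following lemma combines the usual Nehari and Pohozaev identities; for a version of the latter on graphs, see \cite{CGJT}. It does not require symmetry.

\begin{lemma}\label{mass}
Along any $C^1$ branch $\epsilon\mapsto\Phi\in H^2_{\rm NK}(\Gamma_N)$ of solutions of \eqref{nls},
\begin{equation}\label{dmu}
\frac{d\mu}{d\epsilon}=\frac\mu\epsilon-\sum_{j=1}^N\left(4TE_j+T^2\frac{dE_j}{dT}\right),
\end{equation}
where $E_j$ is the first integral of $u_j$.
\end{lemma}

\begin{proof}
Let $P=\|\Phi\|_{L^4}^4$. Multiplying \eqref{nls} by $\Phi$ gives $\|\Phi'\|_{L^2}^2+\epsilon^2\mu=2P$. Integrating the first integral, which vanishes on the tail, gives $\|\Phi'\|_{L^2}^2-\epsilon^2\mu+P=2\pi\epsilon^4\sum E_j$. Hence
\begin{equation}\label{poh}
3P-2\epsilon^2\mu=2\pi\epsilon^4\sum_{j=1}^NE_j .
\end{equation}
Since $\mathcal L\Phi=-4\Phi^3$ and $\mathcal L\partial_\epsilon\Phi=-2\epsilon\Phi$, we have $dP/d\epsilon=-\langle\mathcal L\Phi,\partial_\epsilon\Phi\rangle=2\epsilon\mu$. Differentiating \eqref{poh} now yields \eqref{dmu}.
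\end{proof}

\subsection{Proof of Theorem \ref{th1}}

As $p\to1$ we have $\alpha\to0$, so $\mathcal T(p)\to0$ by \eqref{bound}. As $p\to0$ we have $\mathcal T(p)\to\infty$ by \eqref{limits}. By Lemma \ref{monotone}, $\mathcal T$ is a decreasing diffeomorphism of $(0,1)$ onto $(0,\infty)$. This proves existence and uniqueness. The numbers $u(0)$ and $a$ depend smoothly on $p$, hence on $\omega$, and so does $\Phi\in H^2_{\rm NK}(\Gamma_N)$.

The mass is given by $\mu/\epsilon=2NB+1-\sqrt{1-p^2}$. This tends to $1$ as $\epsilon\to0$, because $u<1$, and to $2N$ as $\epsilon\to\infty$, by \eqref{limits}. The limits of $\mu$ follow. Finally, \eqref{dmu}, \eqref{kappa} and \eqref{B} give
\[
\frac1{2N}\frac{d\mu}{d\epsilon}>B+2\kappa T-\frac{\kappa(1-4\kappa)T^2}{B-2\kappa T}
=\frac{B^2-\kappa T^2}{B-2\kappa T}>0 .
\]
Therefore $\mu'(\omega)<0$. \qed

\section{The bifurcation of the symmetric state}\label{sec3}

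\subsection{Morse index and nullity}

We first locate the zeros of $s$.

\begin{lemma}\label{zeros}
For any cap with $q>0$, the function $s$ has at most one zero in $[0,T]$. If $p\leq p_*$, then $s(T)<0$.
\end{lemma}

\begin{proof}
The functions $s$ and $u'$ are independent solutions of the linearized equation, and $u'\neq0$ on $(0,T]$. Since $s(0)>0$, the first claim follows from Sturm's separation theorem. If $p\leq p_*$, then $u(z_*)=p_*$ for some $z_*\in(0,T]$. There $s(z_*)=u'(z_*)J(z_*)<0$. So the only zero of $s$ in $[0,T]$ lies to the left of $z_*$.
\end{proof}

\begin{lemma}\label{index}
For the state of Theorem \ref{th1}, the pair $(n(\mathcal L),z(\mathcal L))$ equals $(1,0)$ if $s(T)>0$, equals $(1,N-1)$ if $s(T)=0$, and equals $(N,0)$ if $s(T)<0$.
\end{lemma}

\begin{proof}
Rescaling changes neither index. Let $U=(u,\dots,u,u_0)$ be the rescaled state. Then $n(\mathcal L)$ is the largest dimension of a subspace on which the form
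\[
\mathcal Q(v,w)=\int\left[v'w'+(1-6U^2)vw\right]dz
\]
is negative definite. Its domain $X$ consists of the continuous $H^1$ functions on the rescaled graph. Let $X_0\subset X$ be the hyperplane of functions that vanish at the vertex.

\emph{The form on $X_0$.} Here the edges decouple. On the tail, $h=-u_0'$ solves the linearized equation, and it is positive on $[0,\infty)$ because $a>0$. For $v\in C_c^\infty(0,\infty)$ we have $\mathcal Q(v,v)=\int h^2[(v/h)']^2\,dz\geq0$, so the tail contributes no negative direction. On a loop, separate odd and even functions. By Sturm's oscillation theorem, the numbers of negative directions are the numbers of zeros in $(0,T)$ of $u'$ and of $s$, respectively. By Lemma \ref{zeros}, the index of $\mathcal Q$ on $X_0$ is therefore $N$ if $s(T)<0$, and $0$ otherwise.

\emph{The form of a kernel element.} If $v$ is in the kernel, then $v_j=c_js+d_ju'$ on the loops. On the tail $v_0=c_0h$, since the Wronskian of $v_0$ and $h$ vanishes at infinity. The condition $v_j(T)=v_j(-T)$ gives $d_j=0$, because $q>0$.

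\emph{The case $s(T)=0$.} Continuity at the vertex forces $c_0=0$. Since $s'(T)\neq0$, the derivative condition reduces to $\sum_{j=1}^Nc_j=0$. Thus $z(\mathcal L)=N-1$. Moreover $n(\mathcal L)=1$, because $\mathcal Q$ is nonnegative on the hyperplane $X_0$, whereas $\mathcal Q(U,U)=-4\int U^4\,dz<0$.

\emph{The case $s(T)\neq0$.} By continuity, a kernel element must be a multiple of
\[
\Upsilon=\Big(s,\dots,s,\ \frac{s(T)}{h(0)}\,h\Big)\in X .
\]
We have $-h'(0)/h(0)=(\sqrt A\,)'(p)=2Nq'(p)$. Integration by parts and \eqref{dT} give, for every $w\in X$,
\[
\mathcal Q(\Upsilon,w)=2N\left[s'(T)+q'(p)s(T)\right]w_0(0)=2NR^2\,\mathcal T'(p)\,w_0(0).
\]
Recall that $\mathcal T'(p)<0$. Hence $\Upsilon$ is not in the kernel, and $z(\mathcal L)=0$. Furthermore, the splitting $X=X_0\oplus\mathbb R\Upsilon$ is $\mathcal Q$-orthogonal, and $\mathcal Q(\Upsilon,\Upsilon)$ has the sign of $-s(T)$. So $n(\mathcal L)=0+1$ if $s(T)>0$, and $n(\mathcal L)=N+0$ if $s(T)<0$.
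\end{proof}

\subsection{Uniqueness of the bifurcation point}

It remains to follow the sign of $s(T)$ along the symmetric branch.

\begin{lemma}\label{crossing}
There is $p_{\rm bif}\in(p_*,1)$ such that, for every $p\in(0,1)$ and $q=q(p)$, the number $s(T)$ has the sign of $p-p_{\rm bif}$.
\end{lemma}

\begin{proof}
By Lemma \ref{zeros} we may assume that $p>p_*$. Then $u''<0$ on $[0,T]$, and we can use $t=-u'/q\in[0,1]$ as the variable of integration. Since $2-u^{-2}=-u''/u^3$, we have $J(T)=q\int_0^1u^{-3}\,dt$. By \eqref{sT} and $q^2=\theta^2p^2(1-p^2)$,
\begin{equation}\label{cross}
\frac{s(T)}{q^2}=\frac{2p^{-1}-p^{-3}}{\theta^2(1-p^2)}-\int_0^1\frac{dt}{u^3}.
\end{equation}
The numerator of the first term has derivative $(3-2p^2)/p^4>0$. So the first term increases strictly from $0$ to $\infty$ as $p$ runs through $(p_*,1)$.

On the other hand, \eqref{polar} and $4q^2=\theta^2(1-\xi^2)$ give
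\[
(2u^2-1)^2=\xi^2+4q^2(1-t^2)=\theta^2(1-t^2)+\left[1-\theta^2(1-t^2)\right]\xi^2 .
\]
Thus, for fixed $t$, the value $u\in(p_*,1)$ increases with $p$. The integral in \eqref{cross} therefore decreases with $p$ and stays between $1$ and $p_*^{-3}$. Hence \eqref{cross} is strictly increasing, negative near $p_*$, and positive near $1$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Set $\omega_*=-\mathcal T(p_{\rm bif})^2/\pi^2$. Since $\mathcal T$ is decreasing, $\omega-\omega_*$ has the sign of $p-p_{\rm bif}$. By Lemma \ref{crossing}, this is the sign of $s(T)$. Lemma \ref{index} completes the proof. \qed

\begin{remark}
The integral in \eqref{cross} is less than $p^{-3}$, so $\frac12<p_{\rm bif}^2<\frac{4N^2+1}{8N^2+1}$. For $N=3$ this gives $0.707<p_{\rm bif}<0.712$, in agreement with the numerical value $0.711$ reported in \cite{KMPX}.
\end{remark}

\section{Existence of the asymmetric states}\label{sec4}

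\subsection{Boundary data of cups and caps}

We need one lemma for each kind of loop component.

\begin{lemma}\label{cups}
For $0<p<1/\sqrt6$ and $T>0$ there is exactly one cup $y$ with $y(T)=p$. The numbers $y(0)$ and $r:=y'(T)$ are smooth functions of $(p,T)$, and
\[
0<r<p,\qquad 0<\partial_pr<1,\qquad |\partial_Tr|<p .
\]
\end{lemma}

\begin{proof}
The even solution with $y(0)=b\in(0,p)$ is convex and increases until it reaches $p$. The time this takes is continuous in $b$. It tends to $\infty$ as $b\to0$ and to $0$ as $b\to p$, so a cup exists. The difference of two such cups vanishes at $\pm T$ and solves $\delta''=V\delta$ with $V\geq1-6p^2>0$, so it is zero. The first integral gives $r^2=A(p)-A(b)\in(0,p^2)$.

The function $\eta=\partial_by$ solves $\eta''=(1-6y^2)\eta$ with $\eta(0)=1$ and $\eta'(0)=0$, so it is positive. Smoothness follows from the implicit function theorem. The ratio $m=\eta'/\eta$ satisfies $m'=1-6y^2-m^2$ and $m(0)=0$, whence $0<m(T)<1$. Finally $\partial_pr=m(T)$, and $\partial_Tr=y''(T)-m(T)r$ is a difference of two numbers in $(0,p)$.
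\end{proof}

\begin{lemma}\label{caps}
A cap with $T>3\pi/2$ has $p<1/3$ and is determined by $p$ and $T$. If $q>0$, then $s(T)<0$ and $s'(T)<0$.
\end{lemma}

\begin{proof}
The bound on $p$ follows from \eqref{bound}. For such $p$, Lemma \ref{zeros} and \eqref{dT} show that $s(T)<0$ and that $T_+(p,\cdot)$ is strictly decreasing on $[0,\infty)$. Hence $p$ and $T$ determine $q$ and the cap. By Jensen's inequality and \eqref{bound},
\[
\frac1T\int_0^Tu^{-2}\,dz\geq\left(\frac{2T}\pi\right)^2>2 .
\]
So $J(T)<0$. Since $\xi<0$, \eqref{sT} gives $s'(T)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

Let $T>3\pi/2$. Consider a positive single-lobe state that is even on the loops and has a decreasing tail. It consists of $K$ caps and $N-K$ cups, where $K\geq1$ by the observation after \eqref{vertex}. By Lemmas \ref{cups} and \ref{caps}, we have $p<1/3$, all the caps coincide, and all the cups coincide. Condition \eqref{vertex} says that the caps have
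\[
q=q_K(p,T):=\frac{N-K}K\,r(p,T)+\frac{\sqrt{A(p)}}{2K}.
\]
Up to permutations, the states with $K$ caps therefore correspond one-to-one to the roots $p\in(0,1/3)$ of
\begin{equation}\label{G}
G(p,T):=T_+\big(p,q_K(p,T)\big)=T .
\end{equation}
On $(0,1/3]$ we have $7/9\leq(\sqrt A\,)'\leq1$. Together with Lemma \ref{cups}, this gives
\begin{equation}\label{qK}
0<q_K<Np,\qquad \frac1{3N}<\partial_pq_K<N,\qquad|\partial_Tq_K|<Np .
\end{equation}

By \eqref{limits}, $G\to\infty$ as $p\to0$. By \eqref{bound}, $G(1/3,T)\leq3\pi/2<T$. At every root of \eqref{G}, Lemma \ref{caps} and \eqref{dT} give
\[
R^2\,\partial_pG=s'(T)+s(T)\,\partial_pq_K<0 .
\]
So for each $K=1,\dots,N$ there is exactly one root, and it depends smoothly on $T$. This proves the classification for all $\omega<-9/4$. The smoothness of $\omega\mapsto\Phi^{(K)}$ follows as in Theorem \ref{th1}.

To study the mass, we differentiate \eqref{G} in $T$. We use \eqref{dT} and the identity $R^2=-qs'(T)+p\xi s(T)$, which is immediate from \eqref{sT}. The result is
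\[
\frac{dp}{dT}=\frac{-q\,s'(T)+(p\xi-\partial_Tq_K)\,s(T)}{s'(T)+s(T)\,\partial_pq_K}.
\]
The two terms of the denominator have the same sign, so \eqref{qK} yields
\[
\left|\frac{dp}{dT}\right|\leq q+\frac{p+|\partial_Tq_K|}{\partial_pq_K}=\mathcal O(p),
\]
with a constant depending only on $N$. By \eqref{qK} and Lemma \ref{cups}, the quantities $q$, $r$ and their total derivatives in $T$ are also $\mathcal O(p)$. Each $E_j$ equals $q^2-A(p)$ or $r^2-A(p)$, so $E_j$ and $dE_j/dT$ are $\mathcal O(p^2)$.

Now let $T\to\infty$. Then $(p,q)\to(0,0)$ by \eqref{bound} and \eqref{qK}, and $pT\to0$ by \eqref{limits}. Hence the sum in \eqref{dmu} tends to zero. Since $y\leq p$, \eqref{limits} also gives
\[
\frac{\mu^{(K)}}\epsilon=2K\int_0^Tu^2\,dz+2(N-K)\int_0^Ty^2\,dz+1-\sqrt{1-p^2}\ \longrightarrow\ 2K .
\]
By Lemma \ref{mass}, $d\mu^{(K)}/d\epsilon\to2K$ as well. These two limits give the divergence, the ordering and the strict monotonicity of the masses for $\omega<\omega_\infty$, once $\omega_\infty<\min\{\omega_*,-9/4\}$ is sufficiently negative. \qed

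\begin{thebibliography}{99}

\bibitem{ACT} F. Agostinho, S. Correia, and H. Tavares, ``A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs'', arXiv:2502.14097 (2025).

\bibitem{BMP} G. Berkolaiko, J.L. Marzuola, and D.E. Pelinovsky, ``Edge-localized states on quantum graphs in the limit of large mass'', arXiv:1910.03449 (2019).

\bibitem{CFN} C. Cacciapuoti, D. Finco, and D. Noja, ``Topology induced bifurcations for the NLS on the tadpole graph'', Phys. Rev. E {\bf 91} (2015), 013206.

\bibitem{CGJT} P. Carrillo, D. Galant, L. Jeanjean, and C. Troestler, ``Infinitely many normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities'', arXiv:2403.10959 (2024).

\bibitem{Fr} L. Friedlander, ``Some inequalities between Dirichlet and Neumann eigenvalues'', Arch. Rational Mech. Anal. {\bf 116} (1991), 153--160.

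\bibitem{KMPX} A. Kairzhan, R. Marangell, D.E. Pelinovsky, and K.L. Xiao, ``Standing waves on a flower graph'', J. Diff. Eqs. {\bf 271} (2021), 719--763; arXiv:2003.09397.

\bibitem{KNP} A. Kairzhan, D. Noja, and D.E. Pelinovsky, ``Standing waves on quantum graphs'', J. Phys. A: Math. Theor. {\bf 55} (2022), 243001.

\bibitem{KP} A. Kairzhan and D.E. Pelinovsky, ``Multi-pulse edge-localized states on quantum graphs'', arXiv:2105.11938 (2021).

\bibitem{NPS} D. Noja, D. Pelinovsky, and G. Shaikhova, ``Bifurcations and stability of standing waves in the nonlinear Schr\"odinger equation on the tadpole graph'', Nonlinearity {\bf 28} (2015), 2343--2378.

\end{thebibliography}

\end{document}
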